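\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A product formula for the elliptic Calogero-Sutherland model with any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit kernel function for three copies of the $n$-particle elliptic Calogero-Sutherland Hamiltonian, and we prove that it gives a product formula for a complete set of eigenfunctions. The result holds for all $n$, all positive couplings, and all nomes $0<p<1$. The main step is an explicit inversion of the integral kernel that Atai and Langmann used to solve the non-stationary equation.
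\medskip

\noindent MSC class: 33E30, 81Q80, 44A15, 33C52
\end{abstract}

\section{Introduction}
This paper is about the solutions of the eigenvalue equation
\begin{equation}
\label{eCS}
H_n\Psi=E\Psi,\qquad H_n\equiv-\sum_{j=1}^n\frac{\partial^2}{\partial x_j^2}+\sum_{j<l}2g(g-1)\wp(x_j-x_l|\pi,\pi\tau),
\end{equation}
which defines the elliptic Calogero-Sutherland (eCS) model of $n$ particles on a circle. We assume $g>0$ and $0<p\equiv\ee^{2\pi\ii\tau}<1$. After removing the center of mass and a standard product of theta functions, one is left with smooth symmetric functions $\psi$, which are elliptic analogues of the Jack polynomials. For general $n$ and $g$ no closed formula for them is known.

We show that these functions nevertheless obey an explicit product formula,
\begin{equation}
\label{intro}
\psi(x)\,\psi(z)=c_\psi\int K(x,y,z)\,\psi(y)\,W(y)\,dy ,
\end{equation}
where $W$ is the orthogonality weight and $c_\psi\neq0$ is a constant. The kernel $K$ is smooth and the same for all $\psi$. It is obtained from powers of theta functions by $(n-1)(3n-2)/2$ absolutely convergent integrations and finitely many differentiations. Moreover, the Hamiltonian acts on $K$ in the same way in each of its three groups of variables.

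For $n=2$ the eigenfunctions are Lam\'e functions, and $K$ reduces to
\begin{equation}
\label{n=2}
K=\prod_{\pm,\pm}\theta\bigl(p^{1/2}\ee^{\ii(x_1\pm y_1\pm z_1)}\bigr)^{-g},\qquad \theta(\xi)\equiv(1-\xi)\prod_{m\geq1}(1-p^m\xi)(1-p^m/\xi).
\end{equation}
Relations of this kind are classical \cite{Ars}; see \cite{KS,HR} for other two-particle product formulas. Kontsevich and Odesskii \cite{KO} proposed a general study of such {\em multiplication kernels} for quantum integrable systems.

A second motivation comes from gauge theory. The superconformal index of the theory $T_n$ is given by a sum of triple products of eigenfunctions of the relativistic eCS model \cite{GRR}, and its non-relativistic limit involves the functions $\psi$ \cite{BDKR}. For $n=3$, Gadde, Rastelli, Razamat and Yan \cite{GRRY} found an integral for the index by combining Argyres-Seiberg duality \cite{AS} with a one-variable inversion formula of Spiridonov and Warnaar \cite{SW}. We follow their strategy, with Gaiotto's generalization of the duality \cite{Gai}. For $n\geq4$ this requires an inversion formula in several variables. To our knowledge neither that formula nor an explicit kernel as in \eqref{intro} has appeared before.

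Our starting point is the work of Atai and Langmann \cite{AL}. They solve the non-stationary equation $(\kappa\frac{\ii}{\pi}\partial_\tau+H_n)\Psi=0$ for $\kappa=g$ by iterating a kernel that connects $k-1$ variables to $k$ variables. It turns out that this is exactly the kernel that has to be inverted, even though our problem is stationary. We invert it in Theorem~\ref{thm:inv}, using a determinant of first order differential operators and an integral over interlacing variables.

The inversion also expresses each $\psi$ through a function of one variable. This is a separation of variables in the sense of Sklyanin \cite{Skl}. Its relation to product formulas was pointed out in \cite{KS}, and the trigonometric case was treated in \cite{KMS}. Our determinant is related to those of Sekiguchi and Hasegawa \cite{Has}. Elliptic interlacing integrals also occur in \cite{Kor}.

\medskip
\noindent{\bf Plan:} Section~\ref{sec:review} collects the known results we use. We state our theorems in Section~\ref{sec:result}, prove them in Section~\ref{sec:proof}, and describe what remains open in Section~\ref{sec:remarks}. Appendix~\ref{app:special} is on special functions, and Appendix~\ref{app:details} contains three analytic steps of the proof.

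\medskip
\noindent{\bf Notation:} We write $p=\ee^{-2\delta}$, $\T=\R/2\pi\Z$, and $\sigma(x)=\sum_jx_j$. For a scalar $c$, $x+c$ means $(x_1+c,x_2+c,\ldots)$. On the slice $\T^k_a=\{y\in\T^k:\sigma(y)=a\}$, $dy$ is the translation invariant probability measure. We set
\begin{equation*}
\vt(x)=\ii\ee^{-\ii x/2}\theta(\ee^{\ii x}),\qquad \Delta(y)=\prod_{j<l}\vt(y_l-y_j),\qquad W(y)=|\Delta(y)|^{2g}.
\end{equation*}
The function $\vt$ is odd and positive on $(0,2\pi)$. Powers of $\theta(\ee^{\ii x})$ are defined for $0<\Im x<2\delta$ by
\begin{equation}
\label{log}
\log\theta(\ee^{\ii x})=-\sum_{m\geq1}\frac{\ee^{\ii mx}+p^m\ee^{-\ii mx}}{m(1-p^m)},
\end{equation}
and for real $x\notin2\pi\Z$ by continuity. The function
\begin{equation*}
h(x)\equiv\theta(p^{1/2}\ee^{\ii x})^{-g}
\end{equation*}
is even, $2\pi$-periodic, holomorphic for $|\Im x|<\delta$, and positive on $\R$.

\section{Jack polynomials and kernel identities (review)}
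\label{sec:review}

\subsection{Jack polynomials}
\label{sec:Jack}
Let $P_\mu$ be the Jack polynomials with parameter $1/g$, where $\mu$ runs over the partitions with at most $k-1$ parts. We need three facts from \cite[Section~VI.10]{Mac}. First,
\begin{equation}
\label{Cauchy}
\prod_{j=1}^{k-1}\prod_{l=1}^k(1-\xi_j\ee^{-\ii y_l})^{-g}=\sum_\mu b_\mu P_\mu(\xi)P_\mu(\ee^{-\ii y})\qquad(|\xi_j|<1,\ y\in\T^k).
\end{equation}
Second, $P_\mu$ has non-negative coefficients, and the product formulas for $b_\mu$ and $P_\mu(1,\ldots,1)$ show that both grow at most polynomially in $\mu_1$. Third, let $W_0$ be the weight $W$ for $p=0$. On each slice $\T^k_a$, $P_\mu(\ee^{-\ii y})$ is an eigenfunction of
\begin{equation}
\label{L0}
\mathcal L=-W_0^{-1}\operatorname{div}W_0\operatorname{grad},
\end{equation}
with eigenvalue $\frac1k\sum_{j<l}(\mu_j-\mu_l)^2+g\sum_{j<l}(\mu_j-\mu_l)\geq\mu_1^2/k$.

We also use the Dixon-Anderson density \cite{And}. Write $x\prec y$ for $y_1<x_1<y_2<\cdots<x_{k-1}<y_k$, and let $\Delta_0(y)=\prod_{j<l}(y_l-y_j)$. If $(w_1,\ldots,w_k)$ has the Dirichlet distribution with parameters $(g,\ldots,g)$, then the zeros $x\prec y$ of $\sum_lw_l\prod_{m\neq l}(t-y_m)$ have the density
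\begin{equation}
\label{DA}
\frac{\Gamma(kg)}{\Gamma(g)^k}\,\frac{\Delta_0(x)}{\Delta_0(y)^{2g-1}}\prod_{j,l}|x_j-y_l|^{g-1}.
\end{equation}

\subsection{Kernel identities}
\begin{proposition}[Langmann \cite{Lan}; see {\cite[Lemma~4.1]{AL}}]
\label{prop:Lan}
The function $W(x)^{1/2}W(y)^{1/2}\prod_{j,l=1}^n\vt(x_j-y_l)^{-g}$ is annihilated by $H_n(x)-H_n(y)$ and by $\sum_j(\partial_{x_j}+\partial_{y_j})$. Moreover, $(ng\frac{\ii}{\pi}\partial_\tau+H_n)W^{1/2}=c(\tau)W^{1/2}$ with $c(\tau)$ independent of $x$.
\end{proposition}

The next identity was conjectured in \cite{GPRR}. It is equivalent to the commutativity of the $Q$-operators of the Ruijsenaars model. The elliptic gamma function $\Gamma_{p,q}$ is defined in Appendix~\ref{app:special}.

\begin{proposition}[Rains and Rosengren \cite{RR}]
\label{prop:RR}
Let $0<p,q<1$, $pq<t<1$, $s=\sqrt{pq/t}$, and $m\in\T^{2k}$. The integral
\begin{equation*}
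\int_{\T^k_a}\prod_{j\neq l}\frac{\Gamma_{p,q}(t\ee^{\ii(y_j-y_l)})}{\Gamma_{p,q}(\ee^{\ii(y_j-y_l)})}\prod_{j=1}^k\prod_{l=1}^{2k}\Gamma_{p,q}(s\ee^{\ii(y_j-m_l)})\Gamma_{p,q}(s\ee^{\ii(m_l-y_j)})\,dy
\end{equation*}
is invariant under $a\to\sigma(m)-a$.
\end{proposition}

We only need the limit $q\to1$ with $t=q^g$, which is justified in Appendix~\ref{app:special}:
\begin{equation}
\label{dual}
I_k(a;m)\equiv\int_{\T^k_a}W(y)\prod_{j=1}^k\prod_{l=1}^{2k}h(y_j-m_l)\,dy=I_k(\sigma(m)-a;m).
\end{equation}

\section{Result}
\label{sec:result}
Let $n\geq2$, and let $\cH$ be the space of symmetric functions in $L^2(\T^n_0,W\,dy)$. The eCS Hamiltonian without its center-of-mass part is
\begin{equation*}
\sH=W^{-1/2}\Bigl(H_n+\frac1n\Bigl(\sum_j\partial_{x_j}\Bigr)^2\Bigr)W^{1/2},
\end{equation*}
defined on smooth symmetric functions on $\T^n_0$. For $|\Im u|<\delta$ we define, following Ruijsenaars \cite{Rui},
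\begin{equation}
\label{Q}
(Q(u)f)(x)=\int_{\T_0^n}\prod_{j,l=1}^nh(x_j-y_l-u)\,f(y)W(y)\,dy .
\end{equation}

We next introduce the operators that build the kernel. Let $U_k=\{y\in\R^k:\max y_j-\min y_j<2\pi\}$. Let $F(x;a)$ be a smooth function of $x\in U_{k-1}$ and $a\in\R$ that is symmetric in $x$. We set
\begin{equation}
\label{D}
\begin{split}
(\cD_kF)(x;a)&=\prod_{j=1}^{k-1}\Bigl(\frac{\partial}{\partial x_j}+g\frac{\partial}{\partial t_j}+\frac{\ii gk}2\Bigr)V_a(t)F(x;a)\Big|_{t=x},\\
V_a(t)&=\vt(\ii\delta+\sigma(t)-a)\,\Delta(t)\prod_{j=1}^{k-1}\vt(\ii\delta-t_j),
\end{split}
\end{equation}
and, for $y_1<\cdots<y_k<y_1+2\pi$,
\begin{multline}
\label{J}
(J_kF)(y)=\frac{(-\ii\vt'(0))^{k-1}}{k!\,\Delta(y)^{2g-1}\prod_l\vt(\ii\delta-y_l)}\int_{x\prec y}d^{k-1}x\,\prod_{j,l}|\vt(x_j-y_l)|^{g-1}\\
\times\ee^{\ii g[k\sigma(x)-(k-1)\sigma(y)]/2}\,(\cD_kF)(x;\sigma(y)).
\end{multline}
This integral converges absolutely, and $J_kF$ extends to a smooth symmetric function on $U_k$ (Lemma~\ref{lem:smooth}).

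These operators can be iterated. Given a smooth function $F(a_1,\ldots,a_{n-1})$, we apply $J_2$ with $(x;a)=(a_1;a_2)$, then $J_3$ with $a=a_3$, and so on, ending with $J_n$ and $a=a_n\equiv0$. We write
\begin{equation*}
(\cJ F)(z)=\frac{(J_n\cdots J_3J_2F)(z)}{\prod_jh(z_j)}\qquad(z\in U_n,\ \sigma(z)=0).
\end{equation*}
Finally, with $a_0=a_n=0$, let
\begin{equation}
\label{u}
u_k(a)=\frac{a_k-a_{k-1}-\ii\delta(n+1-2k)}n\qquad(k=1,\ldots,n),
\end{equation}
so that $|\Im u_k|<\delta$. The integral kernel of $Q(u_1(a))\cdots Q(u_n(a))$ is
\begin{equation*}
\cQ_{x,y}(a)=\int_{(\T_0^n)^{n-1}}\prod_{k=1}^n\prod_{j,l=1}^nh\bigl(w^{(k-1)}_j-w^{(k)}_l-u_k(a)\bigr)\prod_{k=1}^{n-1}W(w^{(k)})\,dw^{(k)},
\end{equation*}
where $w^{(0)}=x$ and $w^{(n)}=y$. Our kernel function is
\begin{equation}
\label{K}
K(x,y,z)\equiv(\cJ\cQ_{x,y})(z).
\end{equation}

\begin{theorem}
\label{thm}
Let $n\geq2$, $g>0$ and $0<p<1$. The space $\cH$ has an orthonormal basis $\cB$ of real analytic eigenfunctions $\psi$ of $\sH$ which satisfy $Q(u)\psi=q_\psi(u)\psi$, and the following hold.

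\noindent(a) The function $K$ in \eqref{K} extends to a smooth function on $(\T^n_0)^3$. The function $K(x,-y,z)$ is invariant under all permutations of $x,y,z$, and
\begin{equation*}
\sH(x)K=\sH(y)K=\sH(z)K.
\end{equation*}

\noindent(b) For each $\psi\in\cB$ there is a constant $c_\psi\neq0$, given in \eqref{factor}, such that
\begin{equation}
\label{product}
\psi(x)\psi(z)=c_\psi\int_{\T_0^n}K(x,y,z)\,\psi(y)W(y)\,dy\qquad(x,z\in\T^n_0).
\end{equation}
Thus, with convergence in $L^2$,
\begin{equation}
\label{series}
K(x,y,z)=\sum_{\psi\in\cB}\frac{\psi(x)\overline{\psi(y)}\psi(z)}{c_\psi}.
\end{equation}

\noindent(c) Each $\psi\in\cB$ is determined, up to a factor, by the one-variable function $q_\psi$:
\begin{equation}
\label{sov}
\psi=c_\psi\,\cJ\Bigl[\,\prod_{k=1}^nq_\psi(u_k(a))\Bigr].
\end{equation}
\end{theorem}

The proof rests on our second theorem. For a smooth symmetric function $f$ on $\T^k_a$, $x\in\T^{k-1}$ and $0<\eta\leq\delta$, let
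\begin{equation}
\label{R}
(R^\eta_kf)(x;a)=\int_{\T^k_a}\frac{f(y)W(y)\,dy}{\prod_{j=1}^{k-1}\prod_{l=1}^k\theta(\ee^{\ii(x_j+\ii\eta-y_l)})^g},\qquad R_k=\lim_{\eta\downarrow0}R^\eta_k .
\end{equation}
This is the kernel of \cite{AL} for $\kappa=g$, integrated over the larger set of variables. The limit exists and is smooth (Lemma~\ref{lem:smooth}).

\begin{theorem}
\label{thm:inv}
Let $k\geq2$, $g>0$, $0<p<1$ and $a\in\R$. For every smooth symmetric function $f$ on $\T^k_a$,
\begin{equation*}
(J_kR_kf)(y)=f(y)\qquad(y\in U_k,\ \sigma(y)=a).
\end{equation*}
\end{theorem}

\section{Proof}
\label{sec:proof}

\subsection{Definitions and preliminary remarks}
The following lemma, proved in Appendices~\ref{app:R} and~\ref{app:J}, lets us work with smooth functions throughout.

\begin{lemma}
\label{lem:smooth}
(a) $(R_k^\eta f)(x;a)$ extends to a smooth function of $(x,\eta)\in\T^{k-1}\times[0,\delta]$.

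\noindent(b) The integral in \eqref{J} converges absolutely, and $J_kF$ extends to a smooth symmetric function on $U_k$.

In both cases, smooth dependence on $a$ and on further parameters is preserved.
\end{lemma}

For $\alpha,m\in\T^N$ with $\sigma(\alpha)=\sigma(m)$ we define
\begin{equation}
\label{Omega}
\Omega_N(\alpha;m)=\int\prod_{k=1}^{N-1}\Bigl(W(y^{(k)})\prod_{j=1}^k\prod_{l=1}^{k+1}h(y^{(k)}_j-y^{(k+1)}_l)\,dy^{(k)}\Bigr),
\end{equation}
where $y^{(k)}$ runs over $\T^k_{\alpha_1+\cdots+\alpha_k}$ and $y^{(N)}=m$. It satisfies $\Omega_N(\alpha+c;m+c)=\Omega_N(\alpha;m)$. The integral over $y^{(k)}$ has the form \eqref{dual} with the $2k$ parameters $(y^{(k-1)},y^{(k+1)})$, and \eqref{dual} exchanges $\alpha_k$ and $\alpha_{k+1}$. Therefore {\em $\Omega_N$ is symmetric in $\alpha$.}

\begin{remark}
$\Omega_N$ is a generating function of the solutions $\cP_\lambda$ of \cite{AL} for $\kappa=g$. Choosing the radius $p^{-(N-k)/2}$ for the $k$-th group of integration variables there gives
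\begin{equation*}
p^{\sum_j\lambda_j(N+1-2j)/2}\,\cP_\lambda(\ee^{\ii m};p)=\int_{\T^N_{\sigma(m)}}\ee^{\ii\lambda\cdot\alpha}\,\Omega_N(\alpha;m)\,d\alpha .
\end{equation*}
In particular, the solutions with unordered $\lambda$ are multiples of those with ordered $\lambda$.
\end{remark}

\subsection{Outline of proof}
We first diagonalize $\sH$ and the operators $Q(u)$ simultaneously. The symmetry of $\Omega_{n+1}$ then shows that $R_2\cdots R_n$ maps $\psi\prod_jh(z_j)$ to a multiple of $\prod_kq_\psi(u_k)$. Theorem~\ref{thm:inv} turns this into \eqref{sov}. Since $\prod_kq_\psi(u_k)$ is an eigenvalue of the operator with kernel $\cQ$, the product formula follows.

To prove Theorem~\ref{thm:inv} we write $\cD_k$ as a determinant whose columns are labeled by theta functions of degree $k$. One choice of column annihilates the kernel of $R_k$, and another gives a total derivative under the integral in $J_k$. (A similar vanishing of determinants underlies functional separation of variables \cite{CGL}.) Together these facts force $J_kR_k$ to be a multiplication operator, and a local computation gives the multiplier.

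\subsection{Proof of Theorems~\ref{thm} and \ref{thm:inv}}

\subsubsection{The eigenbasis}
We have $\sH=-W^{-1}\operatorname{div}W\operatorname{grad}+W^{-1/2}(H_nW^{1/2})$. The last term is a smooth real function by Proposition~\ref{prop:Lan}, since $W/W_0$ is smooth and positive and $W_0$ does not depend on $\tau$. The first order terms are multiples of $(\vt'/\vt)(x_j-x_l)(\partial_j-\partial_l)$. Thus $\sH$ preserves the smooth symmetric functions, and it is a symmetric operator on them.

Up to a constant and an exponential of $\sigma(x)-\sigma(y)$, the kernel in \eqref{Q} equals $\prod\vt(x_j-y_l-u+\ii\delta)^{-g}$. By Proposition~\ref{prop:Lan} it is annihilated by $\sH(x)-\sH(y)$, so $Q(u)$ commutes with $\sH$. For real $u,v$ we have $Q(u)^*=Q(-u)$. By \eqref{dual} and a translation by $u-v$, the kernel of $Q(u)Q(v)$ is
\begin{equation*}
I_n\bigl(0;(x-u,y+v)\bigr)=I_n\bigl(n(v-u);(x-u,y+v)\bigr)=I_n\bigl(0;(x-v,y+u)\bigr).
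\end{equation*}
Hence the operators $Q(u)$ commute.

By \eqref{log}, the kernel of $Q(0)$ is $\exp\sum_{m\neq0}\gamma_m\pi_m(x)\overline{\pi_m(y)}$, where $\pi_m(x)=\sum_j\ee^{\ii mx_j}$ and $\gamma_m>0$. The monomials in the $\pi_m$ span a dense subspace of $\cH$, so the compact operator $Q(0)$ is strictly positive. Its eigenspaces are finite dimensional, consist of real analytic functions, and together span $\cH$. On each of them $\sH$ and the $Q(u)$, $u\in\R$, are commuting normal operators. Diagonalizing them gives $\cB$. The eigenvalues $q_\psi(u)$ are holomorphic for $|\Im u|<\delta$, and $q_\psi(0)>0$.

\subsubsection{Factorization}
For real $u_1,\ldots,u_n$ and $v=-(u_1+\cdots+u_n)$, let
\begin{equation*}
(Sf)(u_1,\ldots,u_n)=\int_{\T^n_0}f(z)\,\Omega_n(nu_1+v,\ldots,nu_n+v;z)\prod_jh(z_j-v)\,W(z)\,dz .
\end{equation*}

\begin{lemma}
For $\psi\in\cB$,
\begin{equation}
\label{factor}
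(S\psi)(u_1,\ldots,u_n)=c_\psi\prod_{k=1}^nq_\psi(u_k),\qquad c_\psi\equiv\frac{(S\psi)(0,\ldots,0)}{q_\psi(0)^n}.
\end{equation}
Moreover, if $R_k$ is taken on the slice $\T^k_{a_k}$ and the last remaining variable is called $a_1$, then
\begin{equation}
\label{chain}
R_2\cdots R_n\Bigl[\psi(z)\prod_jh(z_j)\Bigr]=c_\psi\prod_{k=1}^nq_\psi(u_k(a))\qquad(a\in\R^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Insert $f=Q(u_0)\psi$ in the definition of $S$, and call the integration variable in \eqref{Q} $w$. The integral over $z$ adds one level to \eqref{Omega}, and gives $\Omega_{n+1}(nu_1+v,\ldots,nu_n+v,nu_0+v;(w+u_0,v))$. We translate by $-u_0$ and put $U=u_0+\cdots+u_n$. This yields
\begin{multline*}
q_\psi(u_0)(S\psi)(u_1,\ldots,u_n)\\=\int_{\T_0^n}\psi(w)\,\Omega_{n+1}\bigl(nu_1-U,\ldots,nu_n-U,nu_0-U;(w,-U)\bigr)W(w)\,dw .
\end{multline*}
The right-hand side is symmetric in $u_0,\ldots,u_n$. Setting $u_0=0$ and exchanging it with $u_1,\ldots,u_n$ in turn proves \eqref{factor}.

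Now take $nu_k=a_k-a_{k-1}$, so that $v=0$. In \eqref{Omega} write $y^{(k)}=\hat y^{(k)}+a_k/k$ with $\hat y^{(k)}\in\T^k_0$. This shows that the left-hand side of \eqref{factor} is holomorphic in the convex domain
\begin{equation*}
\Bigl|\Im\Bigl(\frac{a_{k-1}}{k-1}-\frac{a_k}k\Bigr)\Bigr|<\delta\qquad(k=2,\ldots,n).
\end{equation*}
In this domain $|\Im(a_k-a_{k-1})|<(n-1)\delta$, so the right-hand side is holomorphic too, and \eqref{factor} remains true. We replace $a_k$ by $a_k-\ii k(n-k)(\delta-\eta)$. Each factor $h(y^{(k-1)}_j-y^{(k)}_l)$ becomes the corresponding factor in \eqref{R}, so the left-hand side becomes $R_2^\eta\cdots R^\eta_n[\psi\prod_jh(z_j)]$. By Lemma~\ref{lem:smooth}(a), with $\eta$ as a parameter, we may let $\eta\downarrow0$. This gives \eqref{chain}.
\end{proof}

\subsubsection{Inversion}
We prove Theorem~\ref{thm:inv}. By Lemma~\ref{lem:smooth}(b) it is enough to consider a fixed $y$ with $y_1<\cdots<y_k<y_1+2\pi$ and $\sigma(y)=a$.

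Let $\Theta$ be the $k$-dimensional space of $2\pi$-periodic entire functions with $C(t+2\ii\delta)=(-1)^k\ee^{-\ii(kt-a)}C(t)$. For $w\in\T^k_a$ it contains
\begin{equation*}
C_w(t)=\prod_{l=1}^k\theta(\ee^{\ii(t-w_l)}),
\end{equation*}
and the kernel of $R_k^\eta$ is $\prod_jC_w(x_j+\ii\eta)^{-g}$. Powers of $C_w$ are taken factor by factor. To $C\in\Theta$ we attach the operators
\begin{equation*}
L_j(C)=C(x_j)\frac{\partial}{\partial x_j}+gC'(x_j)\qquad(j=1,\ldots,k-1).
\end{equation*}
For a linear form $\ell$ on $\Theta$, let $D_\ell=\det(\ell,L_1,\ldots,L_{k-1})$ be the $k\times k$ determinant whose columns are obtained by evaluating on a basis of $\Theta$. Entries in different rows commute. Hence $D_\ell$ is well defined, and a change of basis multiplies it by a constant independent of $\ell$.

Let $\ell_0(C)=C(\ii\delta)$. By \eqref{Slater} we can fix the basis so that
\begin{equation}
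\label{Dl0}
D_{\ell_0}=\ee^{\ii k\sigma(x)/2}\,\cD_k .
\end{equation}
We consider the linear functional
\begin{equation*}
\Lambda(f)=\int_{x\prec y}d^{k-1}x\,\prod_jC_y(x_j)^{g-1}\,(D_{\ell_0}R_kf)(x).
\end{equation*}
For $0<|s|<2\pi$ we have $\theta(\ee^{\ii s})^{g-1}=|\vt(s)|^{g-1}\ee^{\ii(g-1)(s-\pi\operatorname{sgn}s)/2}$, and $\sum_{j,l}\operatorname{sgn}(x_j-y_l)=0$ for $x\prec y$. Comparison with \eqref{J} therefore gives
\begin{equation}
\label{M}
\begin{split}
\Lambda(f)&=M\cdot(J_kR_kf)(y),\\
M&\equiv k!\Bigl(\frac{\ii}{\vt'(0)}\Bigr)^{k-1}\ee^{\ii(k-1)a/2}\Delta(y)^{2g-1}\prod_l\vt(\ii\delta-y_l).
\end{split}
\end{equation}

\begin{lemma}
\label{lem:local}
If $f(y)=0$, then $\Lambda(f)=0$.
\end{lemma}

\begin{proof}
For a linear form $\ell$, the function $\hat\ell(w)=\ell(C_w)$ is smooth and symmetric on $\T^k_a$.

For $0<\Im x_j<2\delta$ we have $L_j(C_w)C_w(x_j)^{-g}=0$. Expanding $D_\ell$ in a basis that starts with $C_w$, we see that $D_\ell\prod_jC_w(x_j)^{-g}$ equals $\hat\ell(w)$ times a function that does not depend on $\ell$. Consequently
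\begin{equation}
\label{swap}
D_{\ell_0}R_k(\hat\ell f)=D_\ell R_k(\hat\ell_0f).
\end{equation}
This holds first for $x$ in the strip, and then for real $x$ by Lemma~\ref{lem:smooth}(a).

Next, since $g>0$, every smooth $G$ satisfies
\begin{equation*}
\int_{y_j}^{y_{j+1}}C_y(x_j)^{g-1}L_j(C_y)G\,dx_j=\bigl[C_y^{\,g}\,G\bigr]_{y_j}^{y_{j+1}}=0 .
\end{equation*}
Suppose that $\ell(C_y)=0$. In a basis that starts with $C_y$, every term of $D_\ell$ contains a factor $L_j(C_y)$. The right-hand side of \eqref{swap} then integrates to zero, so $\Lambda(\hat\ell f)=0$ for all $f$.

We apply this to $\ell_j(C)=C(y_j)$, $j=1,\ldots,k$. The common zeros of the functions $\hat\ell_j(w)=C_w(y_j)$ are the permutations of $y$. Near $w=y$, $\hat\ell_j$ is $w_j-y_j$ times a non-vanishing smooth function. By Taylor's formula, a partition of unity, and symmetrization, every $f$ with $f(y)=0$ can be written as $\sum_j\hat\ell_jf_j$ with smooth symmetric $f_j$. Hence $\Lambda(f)=0$.
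\end{proof}

Thus $\Lambda(f)=M'f(y)$ for a constant $M'$, and it remains to show that $M'=M$. Write $w=y+d$ with $\sigma(d)=0$. Choose a smooth compactly supported $\chi(d)$ with $\chi(0)=1$, and let $f$ be the sum of the $k!$ permuted copies of $\chi(d/\epsilon)$. For all small $\epsilon>0$,
\begin{equation}
\label{Mprime}
M'=\lim_{\eta\downarrow0}\frac{k!}{(2\pi)^{k-1}}\int\chi(d/\epsilon)\,W(y+d)\det(\ell_0,m_1,\ldots,m_{k-1})\,dd_1\cdots dd_{k-1},
\end{equation}
where $\zeta=d-\ii\eta$ and
\begin{equation*}
m_j(C)=\int_{y_j}^{y_{j+1}}C_y(x_j)^{g-1}L_j(C)\,C_{y+\zeta}(x_j)^{-g}\,dx_j .
\end{equation*}
For small $\zeta$ the singularities of $m_j$ come from the two endpoints. In Appendix~\ref{app:end} we show that, in the limit $\epsilon\to0$, we may replace
\begin{equation}
\label{replace}
m_j\;\to\;\frac{e_j}{\zeta_j}-\frac{e_{j+1}}{\zeta_{j+1}},\qquad e_j(C)\equiv\frac{C(y_j)}{C_y'(y_j)} .
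\end{equation}
The numbers $e_j(C)$ are the residues of the elliptic function $C/C_y$, so $e_1+\cdots+e_k=0$. The determinant in \eqref{Mprime} thus becomes
\begin{equation*}
\sum_{l=1}^k(-1)^{k-l}\frac{\det(\ell_0,e_1,\ldots,e_{l-1},e_{l+1},\ldots,e_k)}{\prod_{j\neq l}\zeta_j}=\det(\ell_0,e_1,\ldots,e_{k-1})\sum_{l=1}^k\prod_{j\neq l}\frac1{\zeta_j}.
\end{equation*}
We have $(d-\ii0)^{-1}=\ii\int_0^\infty\ee^{-\ii\xi d}d\xi$, and the $k$ cones $\{\xi\in\R_{\geq0}^k:\xi_l=0\}$ tile $\R^k/\R(1,\ldots,1)$. As $\eta\downarrow0$, the last sum therefore tends to $(2\pi\ii)^{k-1}$ times the Dirac measure at $d=0$. Hence
\begin{equation*}
M'=k!\,\ii^{k-1}W(y)\det(\ell_0,e_1,\ldots,e_{k-1}).
\end{equation*}
With $y'=(y_1,\ldots,y_{k-1})$, this determinant is $\ee^{\ii k\sigma(y')/2}V_a(y')/\prod_{j<k}C'_y(y_j)$ by \eqref{Slater}. Using $C_y(t)=(-\ii)^k\ee^{\ii(kt-a)/2}\prod_l\vt(t-y_l)$ we find
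\begin{equation*}
\begin{split}
V_a(y')&=\Delta(y')\prod_{l=1}^k\vt(\ii\delta-y_l),\\
\prod_{j<k}C_y'(y_j)&=\ee^{\ii[k\sigma(y')-(k-1)a]/2}\,\vt'(0)^{k-1}\Delta(y)\Delta(y').
\end{split}
\end{equation*}
This gives $M'=M$. By \eqref{M}, Theorem~\ref{thm:inv} is proved.

\subsubsection{The product formula}
We apply $J_2,\ldots,J_n$ in turn to \eqref{chain}. By Theorem~\ref{thm:inv} the result is \eqref{sov}. In particular $c_\psi\neq0$, and different elements of $\cB$ have different functions $q_\psi$. This proves Part~(c).

The function $\cQ_{x,y}(a)$ is smooth in all its variables, and
\begin{equation*}
\int_{\T_0^n}\cQ_{x,y}(a)\,\psi(y)W(y)\,dy=\psi(x)\prod_kq_\psi(u_k(a)).
\end{equation*}
By Lemma~\ref{lem:smooth}(b), $K$ is smooth for $z\in U_n$ with $\sigma(z)=0$, and $\cJ$ can be applied under this integral. Together with \eqref{sov}, this proves \eqref{product} for such $z$.

A general point of $\T^n_0$ has a lift $z\in U_n$, and then $\sigma(z)=2\pi r$ with $r\in\Z$. Since $q_\psi(2\pi/n)\psi(x)=q_\psi(0)\psi(x-2\pi/n)$, each $\psi$ is an eigenfunction of the shift by $2\pi/n$. Therefore \eqref{product} also holds near this point, with
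\begin{equation*}
K(x,y,z)\equiv K(x+2\pi r/n,\,y,\,z-2\pi r/n).
\end{equation*}
As $\cB$ is complete, \eqref{product} determines $K$. These local definitions thus agree, and they define a smooth function on $(\T^n_0)^3$ that is symmetric in each group of variables. Expanding it in the basis gives \eqref{series}. This proves Part~(b).

Because $h$ is real and even and $Q(u)^*=Q(-u)$, the function $\overline{\psi(-y)}$ has the eigenvalue $q_\psi(u)$ for real $u$. By Part~(c) it is a multiple of $\psi(y)$, so \eqref{series} shows that $K(x,-y,z)$ is symmetric in $x,y,z$. Finally, $\sH$ is real and symmetric, so the smooth functions $\sH(x)K$, $\sH(y)K$ and $\sH(z)K$ have the same expansion coefficients. This proves Part~(a).\qed

\begin{remark}
For $n=2$ we regard $\psi$ as a function of $x_1$. The kernel of $Q(u)$ is then $\prod_{\pm,\pm}h(x_1\pm y_1\pm u)$, and the definition of $S$ gives $(S\psi)(u_1,u_2)=(Q(u_2)\psi)(u_1)$. By \eqref{factor}, $\psi=c_\psi q_\psi$. Hence $K$ is the kernel of $Q(z_1)$, which is \eqref{n=2}.
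\end{remark}

\section{Concluding remarks}
\label{sec:remarks}
\noindent{\bf 1.} By \eqref{series}, the integral $\int K(x,w,x')K(w,y,x'')W(w)\,dw$ is symmetric in $x,x',x''$. Thus $K$ defines a commutative and associative product. This is the property required of a multiplication kernel in \cite{KO}, and it corresponds to S-duality in gauge theory.

\medskip
\noindent{\bf 2.} Our kernel is smooth, and $c_\psi$ is given by \eqref{factor}. One can also ask for a product formula with $\psi(0)$ in place of $c_\psi$ and with a positive measure. We prove nothing about that problem, nor about the sign of $K$. As far as we know, the positivity problem is open for general $n$ and $g$ even for Jack polynomials.

\medskip
\noindent{\bf 3.} Proposition~\ref{prop:RR} holds in the relativistic setting, and we expect a relativistic version of Theorem~\ref{thm:inv} with difference operators in place of the $L_j$. It would give an integral for the full index of $T_n$. The complex shifts require analytic continuations that we have not controlled.

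\appendix
\section{Special functions}
\label{app:special}
\noindent{\bf A theta determinant.} Let ${\rm ev}_t(C)=C(t)$. Every non-zero $C\in\Theta$ has $k$ zeros modulo $2\pi\Z+2\ii\delta\Z$, and they sum to $a$. The determinant $\det({\rm ev}_{t_0},\ldots,{\rm ev}_{t_{k-1}})$ is antisymmetric and lies in $\Theta$ in each variable. Comparing zeros and multipliers shows that it is a non-zero constant times $\ee^{\ii k\sum t_j/2}\vt(\sum t_j-a)\prod_{j<l}\vt(t_l-t_j)$. We set $t_0=\ii\delta$ and rescale the basis to obtain
\begin{equation}
\label{Slater}
\det(\ell_0,{\rm ev}_{t_1},\ldots,{\rm ev}_{t_{k-1}})=\ee^{\ii k\sigma(t)/2}V_a(t).
\end{equation}
Since $L_j(C)F=(\partial_{x_j}+g\partial_{t_j})C(t_j)F(x)|_{t=x}$, this implies \eqref{Dl0}.

\medskip
\noindent{\bf The limit leading to \eqref{dual}.} The elliptic gamma function is
\begin{equation*}
\Gamma_{p,q}(\xi)=\prod_{j,l\geq0}\frac{1-p^{j+1}q^{l+1}/\xi}{1-p^jq^l\xi}=\exp\sum_{m\geq1}\frac{\xi^m-(pq/\xi)^m}{m(1-p^m)(1-q^m)},
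\end{equation*}
where the series converges for $pq<|\xi|<1$. Let $t=q^g$, $q\uparrow1$ and $|\xi|=1$. Then $s\to p^{1/2}$, and the series shows that
\begin{equation*}
\Gamma_{p,q}(s\xi)\Gamma_{p,q}(s/\xi)=\frac{\Gamma_{p,q}(s\xi)}{\Gamma_{p,q}(ts\xi)}\to\theta(p^{1/2}\xi)^{-g}
\end{equation*}
uniformly. In the same way, $\Gamma_{p,q}(t\xi)/\Gamma_{p,q}(\xi)$ is the product of a factor that tends uniformly to $(\theta(\xi)/(1-\xi))^g$ and of $\prod_{l\geq0}(1-q^l\xi)/(1-q^{l+g}\xi)$. The latter tends to $(1-\xi)^g$ for $\xi\neq1$. Its modulus is at most
\begin{equation*}
\prod_{l\geq0}\frac{1+q^l}{1+q^{l+g}}\leq\exp\frac{1-q^g}{1-q},
\end{equation*}
which stays bounded. Dominated convergence gives \eqref{dual}.

\section{Details of the proof in Section~\ref{sec:proof}}
\label{app:details}

\subsection{Boundary values}
\label{app:R}
We prove Lemma~\ref{lem:smooth}(a). The ratio $\theta(\ee^{\ii x})^{-g}/(1-\ee^{\ii x})^{-g}$ is holomorphic for $|\Im x|<2\delta$, and $W/W_0$ is smooth. We combine these factors with $f$ into a function $\varphi(y;x,\eta)$. It is smooth for $0\leq\eta\leq\delta$ and symmetric in $y$. For $\eta>0$, \eqref{Cauchy} gives
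\begin{equation*}
R^\eta_kf=\sum_\mu b_\mu P_\mu(\ee^{\ii x-\eta})\int_{\T^k_a}\varphi(y;x,\eta)P_\mu(\ee^{-\ii y})W_0(y)\,dy .
\end{equation*}
The operator $\mathcal L$ in \eqref{L0} is symmetric and preserves smooth symmetric functions. Moving powers of it from $P_\mu$ to $\varphi$ shows that the integrals decay faster than any power of $\mu_1$, locally uniformly. The same holds for their derivatives in $x$, $\eta$, $a$ and any parameters; for $a$, write $y=\hat y+a/k$ with $\hat y\in\T^k_0$. By Section~\ref{sec:Jack}, each derivative of $b_\mu P_\mu(\ee^{\ii x-\eta})$ grows at most polynomially. The series therefore converges in $C^\infty$ up to $\eta=0$.

\subsection{Smoothness of the interlacing integral}
\label{app:J}
We prove Lemma~\ref{lem:smooth}(b). The function $\cD_kF$ is smooth and antisymmetric in $x$, so it is $\Delta_0(x)$ times a smooth symmetric function. Also, $\vt(s)/s$ is smooth and positive for $|s|<2\pi$, and $\vt(\ii\delta-s)\neq0$ for real $s$. Hence $(J_kF)(y)$ is the integral of a function $G(x,y)$ against the probability density \eqref{DA}, where $G$ is smooth and symmetric in $x$ and in $y$. This gives absolute convergence.

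After a cutoff, $G$ is a smooth function of $y$, of any parameters, and of the elementary symmetric polynomials in $x$ \cite{Gla}. When $x$ is the set of zeros of $\sum_lw_l\prod_{m\neq l}(t-y_m)$, these are polynomials in $(w,y)$. So $J_kF$ is the average of a smooth function of $(w,y)$ over the Dirichlet distribution, which does not depend on $y$. This average is smooth and symmetric on $U_k$.

\subsection{Endpoint contributions}
\label{app:end}
We justify \eqref{replace}. Let $\varphi(s,\zeta)$ be holomorphic near the origin of $\C\times\C^k$, and let $r>0$ be small. For small $\zeta$ with $\Im\zeta_j<0$,
\begin{equation}
\label{end}
\int_0^rs^{g-1}(s\mp\zeta_j)^{-g-1}\varphi(s,\zeta)\,ds=\mp\frac{\varphi(0,\zeta)}{g\zeta_j}+b(\zeta)\log\zeta_j+c(\zeta)
\end{equation}
with $b$ and $c$ holomorphic near $0$. By analyticity it is enough to check this when $\rho=\mp\zeta_j$ is positive. We expand $\varphi$ in powers $s^m$. For $m=0$ the integral is $(g\rho)^{-1}(1+\rho/r)^{-g}$. For $m\geq1$ we split it at $s=2\rho$. The first part is a constant times $\rho^{m-1}$. In the second we expand $(s+\rho)^{-g-1}$ in $\rho/s$, and get a holomorphic function plus a multiple of $\rho^{m-1}\log\rho$. All constants grow at most exponentially in $m$, so the sum over $m$ converges.

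Near $x_j=y_j+s$, the integrand of $m_j(C)$ has the form in \eqref{end} with the upper sign and $\varphi(0,0)=-g\,e_j(C)$. Near $x_j=y_{j+1}-s$ it has this form with $\zeta_{j+1}$, the lower sign, and $\varphi(0,0)=-g\,e_{j+1}(C)$. The rest of the integral is holomorphic near $\zeta=0$.

The determinant in \eqref{Mprime} is therefore a finite sum of terms
\begin{equation*}
A(\zeta)\prod_l\zeta_l^{-\mu_l}(\log\zeta_l)^{\nu_l},\qquad\sum_l(\mu_l+\nu_l)\leq k-1,
\end{equation*}
with $A$ holomorphic near $0$. Each product involves at most $k-1$ of the variables $d_l$, and any $k-1$ of them are coordinates on $\{\sigma(d)=0\}$. As $\eta\downarrow0$ the product thus converges to a tensor product of one-variable distributions. By scaling, the contribution of the term to \eqref{Mprime} is $O(\epsilon^{k-1-\sum\mu_l}|\log\epsilon|^{\sum\nu_l})$. Only the terms with $\sum\mu_l=k-1$ survive as $\epsilon\to0$, and in these $A(\zeta)W(y+d)$ may be replaced by $A(0)W(y)$. These are the terms obtained from \eqref{replace}.

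\end{document}
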